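\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathbb D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\ud}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Boundedness and loss of positivity for Bessel convolutions on matrix cones}
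\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the product formula for Bessel functions on the cone of positive semidefinite $q\times q$ matrices over $\R$, $\C$ or $\HH$. For integers $p\ge q$ it describes the sum of two independent, rotation invariant $p\times q$ random matrices. R\"osler extended it to real $p\ge 2q-1$, and Voit asked whether the remaining integer cases also belong to a continuous family.

We show that they do, if signed measures are allowed. For every real $p\ge q$ the product formula holds with measures whose total variation is bounded uniformly in both arguments. In the real case the condition $p\ge q$ is sharp. The proof uses that the Segre variety $\mathbb P^1\times\mathbb P^{q-1}$ has minimal degree.

We also show that signs cannot be avoided. In the real case with $q\ge3$, the convolution is not positive for $q<p<q+1/3$. Hence the integer cases are not contained in a continuous family of Bessel hypergroups.
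\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

Bessel functions of matrix argument play the role of exponentials in radial analysis on spaces of rectangular matrices. They were introduced by Herz \cite{Herz} and extended to all symmetric cones in \cite{FT}, see also \cite{FK}.

Let $\F\in\{\R,\C,\HH\}$ and $d=\dim_\R\F$. We write $H_q$ for the Hermitian $q\times q$ matrices over $\F$, with scalar product $\Re\tr(xy)$ and determinant $\Delta$. The cones of positive definite and semidefinite matrices are $\Omega_q$ and $\Pi_q$. For $\Re\mu>d(q-1)/2$ put
\begin{equation}\label{bessel}
\varphi^\mu_x(r)=\sum_{\lambda}\frac{(-1)^{|\lambda|}}{(\mu)_\lambda\,|\lambda|!}\,
Z_\lambda\big(\tfrac14xr^2x\big),\qquad x,r\in\Pi_q .
\end{equation}
The sum is over partitions with at most $q$ parts, $Z_\lambda$ is the zonal polynomial, and $(\mu)_\lambda=\prod_j(\mu-d(j-1)/2)_{\lambda_j}$. A \emph{product formula} is an identity
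\begin{equation}\label{PF}
\varphi^\mu_x(r)\varphi^\mu_x(s)=\int_{\Pi_q}\varphi^\mu_x(y)\ud m^\mu_{r,s}(y),
\qquad x\in\Pi_q,
\end{equation}
with a compactly supported measure $m^\mu_{r,s}$ that does not depend on $x$.

If $\mu=dp/2$ with an integer $p\ge q$, then \eqref{PF} has a random matrix interpretation. Take independent, uniformly distributed $p\times q$ isometries $U_1,U_2$ over $\F$ and put $Y=U_1r+U_2s$. Then $m^\mu_{r,s}$ is the law of $(Y^*Y)^{1/2}$. For $q=d=1$ this extends to all real $p\ge1$, which gives Kingman's convolutions \cite{King}.

For general $q$, put $\rho=d(q-\frac12)+1$ and $\D=\{v\in\F^{q\times q}:v^*v<I\}$. R\"osler \cite{Ros} proved that for real $\mu>\rho-1$, formula \eqref{PF} holds with $m^\mu_{r,s}$ the image under
\begin{equation}\label{map}
v\mapsto\big(r^2+s^2+rvs+sv^*r\big)^{1/2}
\end{equation}
of the probability density
\begin{equation}\label{beta}
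\beta_\mu(v)=\frac{\gamma_q(\mu)}{\pi^{dq^2/2}\gamma_q(\mu-dq/2)}\,\Delta(I-v^*v)^{\mu-\rho},
\qquad \gamma_n(\mu):=\prod_{j=0}^{n-1}\Gamma\Big(\mu-\frac{jd}{2}\Big),
\end{equation}
on $\D$. These measures make $\Pi_q$ into a Hermitian hypergroup in the sense of \cite{Jew}, with Haar measure
\begin{equation}\label{haar}
\omega_\mu(f)=\int_{\Omega_q}f(y^{1/2})\,\Delta(y)^{\mu-1-d(q-1)/2}\ud y .
\end{equation}
Together with the limiting case $\mu=\rho-1$ this covers $p\ge2q-1$. It leaves the integers $p=q,\ldots,2q-2$ isolated. Voit \cite[Section~2.3]{Voit} raised the question whether the discrete cases can be embedded in a continuous family of convolutions and product formulas. To our knowledge the range of \cite{Ros} has not been enlarged in the literature. See \cite[Section~3]{RV2} for a survey and \cite{DD} for a probabilistic treatment of integer $p$.

The obstacle is that \eqref{beta} is not integrable for $\mu<\rho-1$. Its analytic continuation is in general a distribution of positive order. The same happens for Riesz distributions \cite{Gin}, and for the beta distributions in the Sonine formula \cite{RV1}.

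In this paper we answer Voit's question. The map \eqref{map} has fibers of positive dimension, and we show that integration along them turns the distribution into a measure as soon as $p>q$. We then show that this measure need not be positive.

\section{Statement of results}

\subsection{Bounded product formula}

Our first theorem fills all gaps between the integer cases. We write $\|\cdot\|$ for the total variation norm of a measure.

\begin{theorem}\label{th:bounded} (Bounded product formula)

(a) Let $\F\in\{\R,\C,\HH\}$, $q\ge1$ and $\Re\mu>dq/2$. For all $r,s\in\Pi_q$ there is a unique compactly supported complex measure $m^\mu_{r,s}$ satisfying \eqref{PF}. It is real if $\mu$ is real, and
\begin{equation}\label{TV}
C_\mu:=\sup_{r,s\in\Pi_q}\|m^\mu_{r,s}\|\le\frac{C}{(\Re\mu-dq/2)^{q}},
\end{equation}
where $C$ depends only on $q$ and on an upper bound for $|\mu|$. For continuous $f$, the integral $m^\mu_{r,s}(f)$ is continuous in $(\mu,r,s)$ and holomorphic in $\mu$. If $r$ and $s$ are invertible, then $m^\mu_{r,s}$ is absolutely continuous.

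(b) Let $\F=\R$ and $(q-1)/2<\mu<q/2$. For $r=I$ and $s=\diag(1,0,\ldots,0)$, no compactly supported complex measure satisfies \eqref{PF}.
\end{theorem}

The proof is given in Section~\ref{sec:bounded}. The endpoint $\mu=dq/2$ is the integer case $p=q$. So on the real cone, and for real $\mu>(q-1)/2$, a product formula with bounded measures exists if and only if $\mu\ge q/2$.

\subsection{Convolution and translation}

Put $\delta_r*\delta_s=m^\mu_{r,s}$ and $\tau_rf(s)=m^\mu_{r,s}(f)$.

\begin{corollary}\label{cor} (Convolution algebra)
Let $\mu>dq/2$. Then $*$ extends to a commutative and associative product on the bounded measures on $\Pi_q$, with unit $\delta_0$ and $\|m_1*m_2\|\le C_\mu\|m_1\|\,\|m_2\|$. Moreover,
\[
\|\tau_rf\|_{L^a(\omega_\mu)}\le C_\mu\|f\|_{L^a(\omega_\mu)},
\qquad 1\le a\le\infty,\quad r\in\Pi_q,\quad f\in C_c(\Pi_q).
\]
\end{corollary}

\subsection{Loss of positivity}

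The measures $m^\mu_{r,s}$ are positive at $p=q$ and at $p=q+1$. In between this can fail.

\begin{theorem}\label{th:negative} (A gap above $p=q$)
Let $\F=\R$, $q\ge3$ and
\[
\frac q2<\mu<\frac q2+\frac16 .
\]
Then $m^\mu_{r,s}$ is not a positive measure for some $r,s\in\Pi_q$. In particular, there is no hypergroup structure on $\Pi_q$ for which the functions $\varphi^\mu_x$ are characters.
\end{theorem}

This is proved in Section~\ref{sec:negative}. Thus Voit's question has an affirmative answer for bounded convolutions on all three cones, and a negative answer for hypergroups.

\begin{remark}
We do not determine the full set of $\mu$ for which the convolution is positive. For $\F=\C,\HH$ we do not claim that the threshold $dq/2$ is optimal. Theorem~\ref{th:negative} concerns measures on the cone, and we make no assertion about their images under the eigenvalue map.
\end{remark}

\subsection{Organization of the paper}

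Section~\ref{sec:prelim} contains four lemmas, of which a uniform transversality estimate is the main one. In Section~\ref{sec:bounded} we divide $\D$ into cells on which this estimate applies, count the cells, and obtain Theorem~\ref{th:bounded} and Corollary~\ref{cor}. In Section~\ref{sec:negative} we compute the leading singularity of the density at one special point, which gives Theorem~\ref{th:negative}.

\section{Preliminary lemmas}\label{sec:prelim}

\subsection{Moments}

\begin{lemma}\label{lem:moments}
For each polynomial $P$ on $H_q$ there is a polynomial $M^\mu_{r,s}(P)$ in $r^2$ and $s^2$, with coefficients that are rational in $\mu$ and have no poles for $\Re\mu>d(q-1)/2$, with the following property. A compactly supported measure $m$ satisfies \eqref{PF} if and only if
\[
\int P(y^2)\ud m(y)=M^\mu_{r,s}(P)\qquad\text{for all }P.
\]
Moreover, every compactly supported measure on $\Pi_q$ is determined by the integrals of the $\varphi_x^\mu$.
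\end{lemma}

\begin{proof}
By \cite[Chapter~XI]{FK}, the polynomials on $H_q$ are the orthogonal sum, for the Fischer scalar product, of spaces $\mathcal P_\lambda$. Up to a positive constant, $Z_\lambda(xy^2x)$ is the reproducing kernel of $\mathcal P_\lambda$ at $(x^2,y^2)$. Both sides of \eqref{PF} are entire functions of $x^2$. Taking their scalar product with $P\in\mathcal P_\lambda$ gives the first statement. In the same way the integrals of the $\varphi^\mu_x$ determine all moments, and hence the measure.
\end{proof}

\subsection{Integration by parts along fibers}

On $H_{2q}$ we use the Riesz kernel
\[
\cR_\mu(G)=\frac{\Delta(G)^{\mu-\rho}}{\gamma_{2q}(\mu)}\quad\text{for }G\in\Omega_{2q},
\qquad \cR_\mu(G)=0\quad\text{otherwise}.
\]
It is of class $C^1$ for $\Re\mu>\rho+1$, and $\Delta(\partial)\cR_{\mu+1}=\cR_\mu$ in the sense of distributions \cite[Section~VII.2]{FK}. It is related to \eqref{beta} by
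\begin{equation}\label{betaR}
\beta_\mu(v)=\pi^{-dq^2/2}\gamma_q(\mu)^2\,\cR_\mu(G_v),\qquad
G_v=\begin{pmatrix}I&v\\v^*&I\end{pmatrix}.
\end{equation}
Integrals of $\cR_\mu$ over affine subspaces also occur in the study of complete monotonicity \cite{KMS,SS}. The next lemma allows us to raise $\mu$ in such an integral.

\begin{lemma}\label{lem:parts}
Let $\cL\subset H_{2q}$ be a real subspace, $k\in\mathbb N$, $c>0$ and $\chi\in C_c^\infty(H_{2q})$. Assume that
\begin{equation}\label{transv}
\|G\|\le1/c,\qquad\|GS\|\ge c\|S\|,\qquad\text{for }G\in\supp\chi,\ S\in\cL .
\end{equation}
Then there is a smooth function $\chi^\mu$, supported in $\supp\chi$ and polynomial in $\mu$ of degree at most $2qk$, such that
\[
\int_F\chi\,\cR_\mu=\int_F\chi^\mu\,\cR_{\mu+k},\qquad\Re\mu>\rho+1,
\]
for every translate $F$ of $\cL^\perp$. The coefficients of $\chi^\mu$ are bounded in terms of $q$, $k$, $c$ and $\|\chi\|_{C^{2qk}}$ only.
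\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\cL$. The symmetric operator $S\mapsto P(SG^2+G^2S)$ on $\cL$ has quadratic form $2\|GS\|^2$, in the Frobenius norm. So for a fixed $E\in H_{2q}$ and $G$ near $\supp\chi$ we can solve
\[
P(SG^2+G^2S)=PE .
\]
The solution $S=S(G)\in\cL$ is smooth, with derivatives bounded in terms of $q$, $c$ and $E$. The vector field $V=SG^2+G^2S$ satisfies $V\Delta=2\Re\tr(SG)\,\Delta$.

Let $h$ be smooth and constant along $\cL^\perp$. Then $\partial_Eh=Vh$. For smooth $\psi$ supported in $\supp\chi$ it follows that
\begin{equation}\label{onestep}
\int\psi\,(\partial_Eh)\,\cR_{\mu+k}
=-\int\Big(\operatorname{div}(\psi V)+2(\mu+k-\rho)\Re\tr(SG)\,\psi\Big)\,h\,\cR_{\mu+k}.
\end{equation}
Now $\int\chi h\,\cR_\mu=\int\big(\Delta(\partial)^k(\chi h)\big)\cR_{\mu+k}$. We expand by the Leibniz rule. All derivatives of $h$ are constant along $\cL^\perp$, so \eqref{onestep} removes them one at a time. This gives $\int\chi h\,\cR_\mu=\int\chi^\mu h\,\cR_{\mu+k}$ with $\chi^\mu$ independent of $h$. Since $h$ is arbitrary and both fiber integrals are continuous in $F$, the lemma follows.
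\end{proof}

\subsection{Uniform transversality}

The subspaces $\cL$ that we need come from the Segre cone
\[
\Sigma_n=\{(\alpha x,\beta x):x\in\C^n,\ \alpha,\beta\in\C\}\subset\C^{2n}.
\]
The corresponding projective variety has dimension $n$ and degree $n$. For a cone $X$ put $L(X)=\spn\{zz^T:z\in X\}$. Then $L(\Sigma_n)$ consists of the block Hankel matrices
\begin{equation}\label{hankel}
S=\begin{pmatrix}S_0&S_1\\S_1&S_2\end{pmatrix}
\end{equation}
with symmetric blocks, and it has dimension $3n(n+1)/2$.

For one fixed $X$, the next lemma expresses a known property of varieties of minimal degree, compare \cite{BSV,EGHP}. We need it uniformly as $X$ degenerates.

\begin{lemma}\label{lem:segre}
For every $n$ and $c>0$ there is $c'>0$ such that the following holds. Let $X=g\Sigma_n$ with $g\in GL_{2n}(\C)$, and let $G$ be a $2n\times2n$ matrix with $\|G\|\le1/c$. Assume that
\begin{enumerate}
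\item[\rm(i)] $\max\{|\ell(z)|:z\in X,\ |z|=1\}\ge c\|\ell\|$ for every linear form $\ell$,
\item[\rm(ii)] $|Gz|\ge c|z|$ for all $z\in X$.
\end{enumerate}
Then $\|GS\|\ge c'\|S\|$ for all $S\in L(X)$.
\end{lemma}

\begin{proof}
Otherwise there are $X_i$, $G_i\to G$ satisfying the assumptions and $S_i\in L(X_i)$ with $S_i\to S\ne0$ and $GS=0$. We view the $X_i$ as projective varieties. By compactness of the Chow variety we may assume that they converge as cycles. The support $Y_0$ of the limit is their Hausdorff limit and has pure dimension $n$. By (i) it lies in no hyperplane.

By (ii) the rows of $G$ have no common zero on $Y_0$. Hence their span contains an $(n+1)$-dimensional space $W$ of linear forms with no common zero on $Y_0$. It defines a finite map $Y_0\to\mathbb P^n$. Choose $x_1,\ldots,x_n\in W$ successively generic, and put
\[
Y_j=Y_0\cap\{x_1=\cdots=x_j=0\}.
\]
These intersections are proper, so $Y_j$ is the Hausdorff limit of the corresponding sections of the $X_i$. For $j<n$, a section of an irreducible $n$-dimensional projective variety by $j$ hyperplanes is connected \cite[Section~3.3]{Laz}. Therefore $Y_j$ is connected for $j<n$.

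We claim that a linear form vanishing on $Y_j$ is a combination of $x_1,\ldots,x_j$. This holds for $j=0$. Suppose that it holds for some $j<n$ and that $\ell$ vanishes on $Y_{j+1}$. On the normalization of a component of $Y_j$, the divisor of $x_{j+1}$ is reduced by Bertini's theorem. So $\ell/x_{j+1}$ has no poles there and is constant. Two components that meet have the same constant, since the generic form $x_{j+1}$ does not vanish at a prescribed common point. By connectedness, $\ell-ax_{j+1}$ vanishes on $Y_j$ for one constant $a$. The claim follows by induction.

Complete a basis $w=(w_0,\ldots,w_n)$ of $W$ to a basis of all linear forms by $y_1,\ldots,y_{n-1}$. The products of an element of $W$ and a linear form span the space $\mathcal Q$ of quadratic forms
\[
c_0(w)+\sum_{l=1}^{n-1}c_l(w)y_l ,
\]
with $c_0$ quadratic and the other $c_l$ linear. Its dimension is
\[
M=\tfrac12(n+1)(n+2)+(n+1)(n-1)=\tfrac32n(n+1).
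\]
By the claim with $j=n$, the functions $1,y_1,\ldots,y_{n-1}$ are linearly independent on a generic fiber $\{w=\text{const}\}$ of the cone over $Y_0$. So no nonzero element of $\mathcal Q$ vanishes on $Y_0$. Choose $z_1,\ldots,z_M$ in this cone such that evaluation at these points is an isomorphism $\mathcal Q\to\C^M$.

The matrices $z_mz_m^T$ are linearly independent. Approximating the $z_m$ by points of $X_i$ we obtain bases of the $M$-dimensional spaces $L(X_i)$. Hence $S=\sum a_mz_mz_m^T$ for some numbers $a_m$. The equation $GS=0$ gives $\sum a_mQ(z_m)=0$ for all $Q\in\mathcal Q$. Thus all $a_m$ vanish, which contradicts $S\neq0$.
\end{proof}

\subsection{Nearly real points of an algebraic set}

\begin{lemma}\label{lem:cover}
Let $Y\subset\C^M$ be an algebraic set of dimension at most $N$, let $K\ge1$ and $0<\varepsilon\le1$. Then $\{y\in Y:|y|\le K,\ |\Im y|\le K\varepsilon\}$ is covered by $C\varepsilon^{-N}$ balls of radius $\varepsilon$. Here $C$ depends only on $M$, $K$ and the sum of the degrees of the components of $Y$.
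\end{lemma}

\begin{proof}
We may assume that $Y$ is irreducible of dimension $N$. We use two classical facts, see \cite{Chirka}. By Wirtinger's formula, the $2N$-dimensional volume of a part of $Y$ is the sum of the volumes of its projections to the coordinate subspaces $\C^N$, counted with multiplicity. The multiplicity is almost everywhere at most $\deg Y$. So the part with $|y|\le2K$ and $|\Im y|\le2K\varepsilon$ has volume at most $C\varepsilon^N$. By Lelong's inequality, a ball of radius $\varepsilon/2$ centered on $Y$ contains volume at least $c\varepsilon^{2N}$. This bounds the size of an $\varepsilon$-separated subset.
\end{proof}

\section{Proof of Theorem~\ref{th:bounded}}\label{sec:bounded}

We fix $r,s\in\Omega_q$. In Sections~\ref{sec:scale}--\ref{sec:partition}, all constants $c,C>0$, including implied ones, depend only on $q$. For positive definite matrices, $A\asymp B$ means $cA\le B\le CA$. We then call $A$ and $B$ comparable.

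Put $\E=\C$ if $\F=\R$, and $\E=\F$ otherwise. Scalars act from the right. Let
\[
X=\{(rx\alpha,\,sx\beta):x\in\E^q,\ \alpha,\beta\in\C\}\subset\E^{2q}.
\]
Let $\cL$ be the space of matrices $\diag(r,s)\,S\,\diag(r,s)$, with $S$ as in \eqref{hankel} and $S_0,S_1,S_2\in H_q$. The affine space $\{G_v:v\in\F^{q\times q}\}$ is a union of translates of $\cL^\perp$, and $rvs+sv^*r$ is constant on each of them.

With $J=\diag(I,-I)$ we have $2J=JG_v+G_vJ$. Since $0<G_v<2I$ for $v\in\D$, this gives
\begin{equation}\label{isotropy}
|f^*Jf'|\le(f^*G_vf)^{1/2}+(f'^*G_vf')^{1/2},\qquad |f|=|f'|=1 .
\end{equation}

\subsection{The scale attached to a point of the ball}\label{sec:scale}

\begin{lemma}\label{lem:scale}
For each $v\in\D$ there are a matrix $B=B(v)\in\Omega_{2q}$, vectors $z_1,\ldots,z_{2q}\in X$ with Gram--Schmidt orthonormalization $e_1,\ldots,e_{2q}$ over $\E$, and powers of two
\[
t_1\ge\cdots\ge t_q\ge t_{q+1}=\cdots=t_{2q}=1,
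\]
such that
\begin{gather}
B\asymp\sum_jt_j^2e_je_j^*\asymp\sum_jz_jz_j^*,\label{scale1}\\
G_v\le CB^{-1},\qquad z^*G_vz\ge c\,z^*B^{-1}z\quad\text{for }z\in X.\label{scale2}
\end{gather}
\end{lemma}

We call $t=(t_1,\ldots,t_q)$ the \emph{type} of $v$.

\begin{proof}
The set $X_v=\{z\in X:z^*G_vz\le1\}$ is compact and contains the standard basis. Choose $z_j\in X_v$ at maximal distance $R_j$ from $\spn(z_1,\ldots,z_{j-1})$. Then $R_1\ge R_2\ge\cdots$ and $|e_j^*z|\le R_j$ for $z\in X_v$. In particular $R_j\ge(2q)^{-1/2}$. With $B_0=\sum R_j^2e_je_j^*$ we get $z^*B_0^{-1}z\le2q$ on $X_v$. By homogeneity this is the second inequality in \eqref{scale2} for $B_0$.

The matrix $(e_i^*z_j/R_i)$ is triangular, its entries have modulus at most one, and its diagonal entries have modulus one. So its inverse is bounded and $B_0\asymp\sum z_jz_j^*$. As $\sum z_j^*G_vz_j\le2q$, we obtain $G_v\le CB_0^{-1}$.

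At least $q$ eigenvalues of $G_v$ are $\ge1$. Hence some unit vector $f\in\spn(e_1,\ldots,e_{q+1})$ has $1\le f^*G_vf\le CR_{q+1}^{-2}$. We can therefore choose $t_j\asymp R_j$ as stated.

If $\F\ne\R$, take $B=B_0$. If $\F=\R$, then $\bar z_j\in X_v$, so $\overline{B_0}\le CB_0$, and we take $B=\Re B_0$.
\end{proof}

\subsection{Counting the scales}

Put $n_j=d(q-j+1)-1$ and $N_j=n_1+\cdots+n_j$.

\begin{lemma}\label{lem:count}
The points $v$ of type $t$ can be divided into at most $C\prod_{j=1}^qt_j^{n_j}$ classes, such that the matrices $B(v)$ within one class are comparable.
\end{lemma}

\begin{proof}
Put $B_j=B(v)+t_{j+1}^2I$ for $0\le j\le q$. We show by induction that the matrices $B_j$ fall into at most $C\prod_{i\le j}(t_i/t_{i+1})^{N_i}$ classes of comparable matrices. For $j=0$ they are all comparable to $t_1^2I$, and the case $j=q$ is the lemma.

Fix a class at level $j-1$ and one of its matrices $A$. Put $\varepsilon=t_{j+1}/t_j$. We must split this class into $C\varepsilon^{-N_j}$ classes at level $j$. We may assume that $\varepsilon$ is below a small constant, since otherwise $B_j\asymp B_{j-1}$. Note that $1/t_i\le\varepsilon$ for $i\le j$.

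\smallskip\emph{Step 1: an isotropic subspace.}
Put $[f,f']=f^TJf'$ if $\F=\R$, and $[f,f']=f^*Jf'$ otherwise. By \eqref{isotropy}--\eqref{scale2},
\begin{equation}\label{almost}
[e_l,e_i]=O(1/t_i),\qquad l\le i\le j .
\end{equation}
Since the $z_i$ lie in $X$, the vectors $e_1,\ldots,e_j$ lie in a space $\mathcal W=rV\oplus sV$ with $V\subset\E^q$ and $\dim V\le j$. This space is invariant under $J$.

If $\F\ne\R$ put $w_l=Je_l$. If $\F=\R$, then $B$ is real, so $\bar e_l^{\,*}B^{-1}\bar e_l\le Ct_j^{-2}$ for $l\le j$. Hence $\bar e_l$ is within $O(\varepsilon)$ of its projection onto $\spn(e_1,\ldots,e_j)$, and we let $w_l$ be $J$ times this projection. In both cases
\[
w_l\in\mathcal W,\qquad|w_l|\le1,\qquad[e_i,w_l]=\delta_{il}+O(\varepsilon),\qquad i,l\le j .
\]
The Gram matrix of the $2j$ vectors $e_i,w_l$ is therefore invertible. So $\dim V=j$ and the form is nondegenerate on $\mathcal W$.

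For $i=1,\ldots,j$ in turn, we look for $e_i'=e_i+\sum_{l\le i}w_lc_l$ with $[e_l',e_i']=0$ for all $l\le i$. If $\F\ne\R$ the last equation is real, and we take $c_i$ real. This system has constant term $O(1/t_i)$, by \eqref{almost} and the previous steps. Its linear part is $\diag(1,\ldots,1,2)+O(\varepsilon)$ and its quadratic part is bounded. So it has a solution with $e'_i-e_i=O(1/t_i)$.

It follows that $\cK'=\spn(e_1',\ldots,e_j')$ belongs to the set $\mathcal Y$ of isotropic $j$-dimensional subspaces of nondegenerate spaces $rV\oplus sV$ with $\dim V=j$. The choice of $V$ involves $dj(q-j)$ parameters, and the choice of the isotropic subspace involves $dj(j-1)/2+(d-1)j$. These parameters are complex if $\F=\R$ and real otherwise. Their total number is $N_j$.

\smallskip\emph{Step 2: the subspace determines $B_j$.}
Let $E=\sum_{i\le j}t_i^2e_i'e_i'^*$. Since $t_i|e'_i-e_i|\le C$, we have
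\[
B_j\asymp E+t_{j+1}^2I,\qquad A\asymp E+t_j^2I,\qquad\text{and so}\qquad B_j\asymp E+\varepsilon^2A .
\]
The nonzero eigenvalues of $E$ are at least $ct_j^2$. Hence those of $A^{-1/2}EA^{-1/2}$ lie between two positive constants. Writing $P_\cK$ for the orthogonal projection onto $\cK=A^{-1/2}\cK'$, we get
\begin{equation}\label{BjK}
A^{-1/2}B_jA^{-1/2}\asymp P_\cK+\varepsilon^2I .
\end{equation}
The right-hand sides for two subspaces are comparable exactly when the subspaces are at distance $O(\varepsilon)$.

\smallskip\emph{Step 3: covering.}
Each $\cK$ has bounded coordinates in one of the standard charts of the Grassmannian. We use complex coordinates if $\F=\R$ and real coordinates otherwise. The sets $A^{-1/2}\mathcal Y$ form a constructible, respectively semialgebraic, family with parameters $r,s,A^{-1/2}$. So in each chart they lie in complex algebraic sets of dimension at most $N_j$ and of bounded degree.

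If $\F=\R$, the left-hand side of \eqref{BjK} is real. Then $\cK$ and $\overline\cK$ are at distance $O(\varepsilon)$, and the coordinates of $\cK$ have imaginary part $O(\varepsilon)$. In all cases Lemma~\ref{lem:cover} covers the possible $\cK$ by $C\varepsilon^{-N_j}$ balls of radius $\varepsilon$. By \eqref{BjK} this completes the induction.
\end{proof}

\begin{lemma}\label{lem:volume}
Let $A=B(v_0)$ with $v_0$ of type $t$. For a fixed constant $K$, the set $\{v\in\D:G_v\le KA^{-1}\}$ has volume at most
\[
C_K\prod_{j=1}^qt_j^{-2-d(q-1)-n_j}.
\]
\end{lemma}

\begin{proof}
Let $f_j=(a_j,b_j)\in\F^{2q}$ be orthonormal eigenvectors of $A$, ordered by decreasing eigenvalue. On the given set, and at $v_0$,
\begin{equation}\label{fj}
f_j^*G_vf_j\le Ct_j^{-2},\qquad j\le q.
\end{equation}
Consider the indices for which $t_j$ exceeds a large constant. By \eqref{isotropy}, both $(\sqrt2a_j)$ and $(\sqrt2b_j)$ are nearly orthonormal for these indices. For the remaining $j\le q$ we redefine $a_j$ and $b_j$, completing each family to a basis of $\F^q$ by orthonormal vectors orthogonal to it. Then \eqref{fj} remains true.

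Let $v,v'$ lie in the set and put $w_{ij}=a_i^*(v-v')b_j$. The map $v-v'\mapsto(w_{ij})$ has a bounded inverse. By \eqref{fj} and the Cauchy--Schwarz inequality,
\begin{align*}
w_{ij}+\overline{w_{ji}}&=f_i^*(G_v-G_{v'})f_j=O\big(1/(t_it_j)\big),\\
w_{ij}&=f_i^*(G_v-G_{v'})(0,b_j)=O(1/t_i).
\end{align*}
The first line confines the Hermitian part of $(w_{ij})$ to a volume $C\prod t_j^{-2-d(q-1)}$. The remaining coordinates are $w_{ij}$ for $i<j$ and $\Im w_{ii}$. There are $n_i$ of them in row $i$, and the second line bounds each by $C/t_i$.
\end{proof}

\subsection{Partition of unity}\label{sec:partition}

Let $\dist$ be the invariant Riemannian distance on $\Omega_{2q}$. Choose a maximal $1$-separated subset $\{A_1,A_2,\ldots\}$ of $\{B(v):v\in\D\}$. We give $A_m=B(v_m)$ the type of $v_m$. By Lemma~\ref{lem:count}, at most $C\prod t_j^{n_j}$ of the $A_m$ have type $t$. Put
\[
T_mG=A_m^{1/2}GA_m^{1/2},\qquad X_m=A_m^{-1/2}X,\qquad\cL_m=A_m^{-1/2}\cL A_m^{-1/2}.
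\]

\begin{lemma}\label{lem:partition}
There are nonnegative $\chi_m\in C_c^\infty(H_{2q})$, with derivatives of each order bounded uniformly in $m,r,s$, such that $\sum_m\chi_m(T_mG_v)=1$ on $\D$. Each pair $(\chi_m,\cL_m)$ satisfies \eqref{transv} with a constant depending only on $q$.
\end{lemma}

\begin{proof}
By \eqref{scale2}, the matrices $G=T_mG_v$ with $\dist(B(v),A_m)\le1$ satisfy
\begin{equation}\label{cell}
\|G\|\le C,\qquad z^*Gz\ge c|z|^2\quad\text{for }z\in X_m .
\end{equation}
With other constants, \eqref{cell} holds on a neighborhood of fixed size of these matrices. Let $0\le\phi_m\le1$ be a smooth cutoff, equal to one at these matrices and supported in that neighborhood, with uniformly bounded derivatives.

Suppose that $T_mG\in\supp\phi_m$ and $T_lG\in\supp\phi_l$ for some $G$. Then
\[
z^*A_m^{-1}z\asymp z^*Gz\asymp z^*A_l^{-1}z,\qquad z\in X.
\]
Applying this to the vectors $z_j$ in \eqref{scale1} for $A_m$ and for $A_l$, we find $A_m\asymp A_l$. So for each $m$ there are boundedly many such $l$, and the maps $T_lT_m^{-1}$ are bounded. Therefore
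\[
\chi_m=\phi_m\prod_{l<m}\big(1-\phi_l\circ T_lT_m^{-1}\big)
\]
has uniformly bounded derivatives. The sum of the $\chi_m(T_mG_v)$ is one by maximality.

It remains to check \eqref{transv}. Put $g=A_m^{-1/2}\diag(r,s)$. If $\F=\R$, then $X_m=g\Sigma_q$ and $\cL_m\subset L(X_m)$. Conditions (i) and (ii) of Lemma~\ref{lem:segre} follow from \eqref{scale1} and \eqref{cell}, respectively.

If $\F\ne\R$, identify $\F^q$ with $\R^{dq}$. Hermitian matrices become real symmetric, and $\cL_m\subset L(g\Sigma_{dq})$. The complexification of $\F^{2q}$ is the orthogonal sum of the two eigenspaces of right multiplication by $i$. They are copies of $\F^{2q}$ with opposite complex structures, and matrices over $\F$ act on each separately. Both components of a vector of $g\Sigma_{dq}$ lie in $X_m$, which gives (ii). Both copies of $X_m$ lie in $g\Sigma_{dq}$. Together with \eqref{scale1} this gives (i), where for $\F=\HH$ we also use that $X_m$ is stable under right multiplication by the quaternion $\mathbf j$. Lemma~\ref{lem:segre} now applies with $n=dq$.
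\end{proof}

\subsection{Proof of Theorem~\ref{th:bounded}(a)}

Fix an integer $k\ge\rho$ and apply Lemma~\ref{lem:parts} to each pair $(\chi_m,\cL_m)$. For $\Re\mu>dq/2$ define
\begin{equation}\label{kernel}
\widetilde\beta_\mu(v)=\pi^{-dq^2/2}\gamma_q(\mu)^2\sum_m\Delta(A_m)^{\rho-\mu}\,
\big(\chi_m^\mu\,\cR_{\mu+k}\big)(T_mG_v),\qquad v\in\D .
\end{equation}
For bounded $\mu$ the functions $\chi^\mu_m\cR_{\mu+k}$ are uniformly bounded. The $m$th term is supported where $G_v\le CA_m^{-1}$, and $\Delta(A_m)\asymp\prod t_j^2$. Lemmas~\ref{lem:count} and~\ref{lem:volume} give
\begin{equation}\label{sum}
\|\widetilde\beta_\mu\|_{L^1(\D)}
\le C\sum_t\prod_{j=1}^q t_j^{\,n_j}\;t_j^{-2-d(q-1)-n_j}\;t_j^{\,2\rho-2\Re\mu}
=C\sum_t\prod_{j=1}^qt_j^{\,dq-2\Re\mu}.
\end{equation}
The $t_j$ run over powers of two, so this is at most $C(\Re\mu-dq/2)^{-q}$, uniformly in $r$ and $s$. It also shows that $\widetilde\beta_\mu$ is holomorphic in $\mu$ with values in $L^1(\D)$.

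Define $m^\mu_{r,s}$ as the image of $\widetilde\beta_\mu(v)\ud v$ under \eqref{map}. It is absolutely continuous, because $v\mapsto rvs+sv^*r$ maps onto $H_q$.

Let $\mu>\rho+1$ be real. The map $T_m$ sends translates of $\cL^\perp$ to translates of $\cL_m^\perp$, and $\cR_\mu=\Delta(A_m)^{\rho-\mu}\,\cR_\mu\circ T_m$. So by \eqref{betaR} and Lemmas~\ref{lem:parts} and~\ref{lem:partition}, the densities $\widetilde\beta_\mu$ and $\beta_\mu$ have the same image under \eqref{map}. By R\"osler's theorem, $m^\mu_{r,s}$ then has the moments $M^\mu_{r,s}$ of Lemma~\ref{lem:moments}. By analytic continuation this holds for all $\Re\mu>dq/2$, which proves \eqref{PF}.

For general $r,s\in\Pi_q$, approximate by invertible matrices. The measures have bounded norms and supports, and their moments converge. So they converge weakly to a measure that satisfies \eqref{PF} and \eqref{TV}. Uniqueness and reality follow from Lemma~\ref{lem:moments}. Continuity and holomorphy of $m^\mu_{r,s}(f)$ hold when $f$ is a polynomial in $y^2$, and extend to continuous $f$ by \eqref{TV}. \qed

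\subsection{Proof of Theorem~\ref{th:bounded}(b)}

For the given $r$ and $s$, the first column $w$ of $v$ is a linear function of $rvs+sv^Tr$. So $|w|^2=P(y^2)$ for a nonnegative polynomial $P$, where $y$ is the matrix \eqref{map}. If $2\mu=p\ge q$ is an integer, then $w$ consists of $q$ coordinates of a uniform unit vector in $\R^p$. Hence
\[
M^\mu_{r,s}(P^n)=\frac{(q/2)_n}{(\mu)_n},\qquad n\ge0 .
\]
By rationality this holds for all $\mu$. For $\mu<q/2$ these numbers grow like $n^{q/2-\mu}$.

If \eqref{PF} held, they would be the moments of a compactly supported complex measure on $[0,\infty)$. Its Cauchy transform would extend analytically to the exterior of the unit disk, so the measure would be supported in $[0,1]$. Its moments would then be bounded, a contradiction. \qed

\subsection{Proof of Corollary~\ref{cor}}

Put $m_1*m_2=\iint m^\mu_{r,s}\ud m_1(r)\ud m_2(s)$. The norm bound follows from \eqref{TV}. For point masses, the algebraic identities follow by integrating the $\varphi_x^\mu$ and using Lemma~\ref{lem:moments}. They extend to all bounded measures by integration.

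For $f,g\in C_c(\Pi_q)$ and $\mu>\rho-1$ we have
\[
\int(\tau_rf)\,g\ud\omega_\mu=\int f\,(\tau_rg)\ud\omega_\mu ,
\]
as in every Hermitian hypergroup \cite[Section~5.1]{Jew}. Both sides are holomorphic for $\Re\mu>dq/2$, so the identity persists there. The estimate for $a=\infty$ is \eqref{TV}. The case $a=1$ follows by duality, and the other cases by interpolation. \qed

\section{Proof of Theorem~\ref{th:negative}}\label{sec:negative}

From now on $\F=\R$. Until Section~\ref{sec:higher} we take $q=3$, so that $\rho=7/2$ and the range in question is $3/2<\mu<5/3$. We write $\sigma^\mu_{r,s}$ for the image of $m^\mu_{r,s}$ under $y\mapsto y^2-r^2-s^2$.

\subsection{Reduction to a fiber integral}

For $G\in H_6$ with $3\times3$ blocks $G_{ij}$ put
\[
\Theta(G)=(Q_0,Q_1,Q_2)=(G_{00},\,G_{01}+G_{10},\,G_{11}).
\]
The kernel of $\Theta$ is the orthogonal complement of the real matrices \eqref{hankel}, and $\Theta$ is proper on $\Pi_6$. We call $G$ \emph{regular} if its complex kernel meets $\Sigma_3$ only in $0$. This is an open condition. If $\chi\in C_c^\infty$ is supported in the regular set, then by Lemmas~\ref{lem:parts} and~\ref{lem:segre} the integral $\int_{\Theta^{-1}(Q)}\chi\cR_\mu$ extends to an entire function of $\mu$ that is jointly continuous in $(\mu,Q)$.

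Suppose that $Q_0,Q_2>0$ and that all of $\Theta^{-1}(Q)\cap\Pi_6$ is regular. Then near $Q$ the integral
\[
\Phi_\mu(Q)=\int_{\Theta^{-1}(Q)}\cR_\mu
\]
has such an extension. Let $f$ be continuous and supported near $Q$. The substitution $G=\diag(r,s)G_v\diag(r,s)$, with $r^2=Q_0$ and $s^2=Q_2$, gives
\[
\int f\,\Phi_\mu\ud Q=\frac{C}{\gamma_3(\mu)^2}\iint\sigma^\mu_{r,s}\big(f(Q_0,\cdot,Q_2)\big)\,
(\det Q_0\det Q_2)^{\mu-2}\ud Q_0\ud Q_2
\]
with an absolute constant $C>0$. This holds for large $\mu$ by \eqref{betaR}, and for $\Re\mu>3/2$ by Theorem~\ref{th:bounded}. So it suffices to find such a $Q$ with $\Phi_\mu(Q)<0$.

\subsection{A special family of fibers}

Let $\epsilon_\pm=(1,\pm i)/\sqrt2$, $f_1=\bar f_3=(1,i,0)/\sqrt2$ and $f_2=(0,0,1)$. We use the orthonormal basis $\epsilon_+\otimes f_1,\ \epsilon_+\otimes f_2,\ldots,\epsilon_-\otimes f_3$ of $\C^6$. In this basis, real symmetric matrices are the Hermitian matrices whose $(i,j)$ and $(7-i,7-j)$ entries are conjugate. Fixing $\Theta(G)$ amounts to fixing the sum of the two diagonal blocks and the upper right block $Z$. For each $c\ge0$, the matrices
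\begin{equation}\label{family}
G=\begin{pmatrix}
1+h&u&0&0&1&0\\
\bar u&1&-u&0&0&1\\
0&-\bar u&1-h&c&0&0\\
0&0&c&1-h&-u&0\\
1&0&0&-\bar u&1&u\\
0&1&0&0&\bar u&1+h
\end{pmatrix},\qquad h\in\R,\quad u\in\C,
\end{equation}
therefore form one fiber $\Theta^{-1}(Q^c)$. The matrices $Q_0^c$ and $Q_2^c$ are represented by $I\pm(Z+Z^*)/2$. They are positive definite for small $c$.

\begin{lemma}\label{lem:regular}
For small $c\ge0$, the matrix \eqref{family} is regular unless $(h,u,c)=(1,0,0)$.
\end{lemma}

\begin{proof}
Put $P(\alpha,\beta)=\alpha^2Q_0+\alpha\beta Q_1+\beta^2Q_2$. Suppose that $G$ annihilates $(\alpha_0x,\beta_0x)\neq0$. Then $Px$ vanishes at $(\alpha_0:\beta_0)$, and $x^TPx$ vanishes there to second order. As $P$ is symmetric, $\det P$ has a multiple zero there. In the coordinates $(\alpha,\beta)=\xi\epsilon_++\eta\epsilon_-$, it is a nonzero multiple of
\[
\det(2\xi\eta I+\eta^2Z+\xi^2Z^*)=c\,\xi^6+(4-2c^2)\xi^3\eta^3+c\,\eta^6 .
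\]
For small $c>0$ all zeros are simple. For $c=0$ we get $\xi\eta=0$, and after complex conjugation we may take $\eta=0$. Then $Z^*x=0$, so $x$ is a multiple of $f_3$ and the third column of \eqref{family} vanishes.
\end{proof}

Near $(h,u)=(1,0)$, the principal submatrix of \eqref{family} with indices $1,2,5,6$ is positive definite. Its determinant is $\varkappa=(h-|u|^2)^2-4|u|^2$. Its Schur complement is
\[
\begin{pmatrix}a&c-\zeta^3\\c-\bar\zeta^3&a\end{pmatrix},\qquad
a=1-h-\frac{|u|^2(1+h)(h-|u|^2)}{\varkappa},\qquad
\zeta=\Big(\frac{2(1+h)}{\varkappa}\Big)^{1/3}\bar u .
\]
One obtains this by eliminating first the indices $1,6$ and then $2,5$. The variables $(a,\zeta)\in\R\times\C$ are local coordinates centered at $(h,u)=(1,0)$, and they do not depend on $c$.

For large $\Re\mu$ define on $\R\times\C$
\[
U_{\mu,c}(a,\zeta)=\frac{\big(a^2-|c-\zeta^3|^2\big)^{\mu-7/2}}{\Gamma(\mu-2)\Gamma(\mu-5/2)}\,
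\mathbf 1_{\{a>|c-\zeta^3|\}} .
\]
Away from the point $(a,\zeta,c)=0$ this extends to a distribution in $(a,\zeta)$ that is entire in $\mu$ and continuous in $c$. Indeed, near $\zeta\ne0$ it is the Riesz distribution of $\Omega_2$, which is entire \cite[Section~VII.2]{FK}, in the coordinates $(a,c-\zeta^3)$. Near a point with $\zeta=0$, it is either smooth or a smooth multiple of $b_+^{\mu-7/2}/\Gamma(\mu-5/2)$ in the coordinate $b=a-|c-\zeta^3|$.

We split $\Phi_\mu(Q^c)$ with a cutoff near the exceptional point, chosen to depend only on $(h,u)$ for small $c$. By Lemma~\ref{lem:regular} the outer part stays bounded as $c\downarrow0$. Since $\gamma_6(\mu)=\gamma_4(\mu)\Gamma(\mu-2)\Gamma(\mu-5/2)$, we obtain
\begin{equation}\label{local}
\Phi_\mu(Q^c)=\frac{\langle U_{\mu,c},\psi_\mu\rangle}{\gamma_4(\mu)}+O(1),\qquad c\downarrow0 .
\end{equation}
Here $\psi_\mu\in C_c^\infty$ is the product of the cutoff, the Jacobian and $\varkappa^{\mu-7/2}$. In particular $\psi_\mu(0)>0$.

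\subsection{The leading singularity}

\begin{lemma}\label{lem:limit}
For $\Re\mu<8/3$ and $\psi\in C_c^\infty(\R\times\C)$,
\[
\lim_{c\downarrow0}c^{16/3-2\mu}\langle U_{\mu,c},\psi\rangle=\Lambda(\mu)\psi(0),\qquad
\Lambda(\mu)=\frac{\sqrt\pi\,\Gamma(1/3)}{6\,\Gamma(2/3)}\,\frac{\Gamma(8/3-\mu)}{\Gamma(\mu-5/3)} .
\]
\end{lemma}

\begin{proof}
Write $\psi_{[t]}(a,\zeta)=\psi(ta,t^{1/3}\zeta)$. By scaling,
\[
\langle U_{\mu,tc},\psi\rangle=t^{2\mu-16/3}\langle U_{\mu,c},\psi_{[t]}\rangle,\qquad t,c>0 .
\]
Let $\phi\in C_c^\infty$ equal one near $0$ and put $\theta=\phi-\phi_{[2]}$. Then $\phi+\sum_{l\ge1}\theta_{[2^{-l}]}=1$, and therefore
\[
c^{16/3-2\mu}\langle U_{\mu,c},\psi\rangle
=\langle U_{\mu,1},\phi\,\psi_{[c]}\rangle
+\sum_{l\ge1}2^{l(2\mu-16/3)}\big\langle U_{\mu,2^{-l}},\theta\,\psi_{[2^lc]}\big\rangle .
\]
The support of $\theta$ avoids $0$, and $\theta\psi_{[t]}$ vanishes for large $t$. So the pairings in the sum are bounded uniformly in $l$ and $c$, and locally uniformly in $\mu$. By dominated convergence the limit exists and equals $\Lambda(\mu)\psi(0)$ for some function $\Lambda$ that is holomorphic for $\Re\mu<8/3$.

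For $5/2<\mu<8/3$ the function $U_{\mu,1}$ is integrable, and $\Lambda(\mu)$ is its integral. First,
\[
\int_{|b|}^\infty(a^2-|b|^2)^{\mu-7/2}\ud a=\frac{\Gamma(\mu-5/2)\Gamma(3-\mu)}{2\sqrt\pi}\,|b|^{2\mu-6}.
\]
Next, the substitution $w=\zeta^3$ and the complex beta integral give
\[
\int_\C|1-\zeta^3|^{2\mu-6}\ud^2\zeta
=\frac13\int_\C|w|^{-4/3}|1-w|^{2\mu-6}\ud^2w
=\frac\pi3\,\frac{\Gamma(1/3)\Gamma(\mu-2)\Gamma(8/3-\mu)}{\Gamma(2/3)\Gamma(3-\mu)\Gamma(\mu-5/3)} .
\]
This yields the stated value of $\Lambda$ on the interval, and hence on the half plane.
\end{proof}

Now let $3/2<\mu<5/3$. Then $\gamma_4(\mu)>0$ and $\Gamma(\mu-5/3)<0$. By \eqref{local} and Lemma~\ref{lem:limit}, $\Phi_\mu(Q^c)\to-\infty$ as $c\downarrow0$. Hence $\sigma^\mu_{r,s}$ fails to be positive for some $r,s\in\Omega_3$. This proves Theorem~\ref{th:negative} for $q=3$.

\subsection{Higher rank}\label{sec:higher}

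Let $q>3$ and $\mu'=\mu-(q-3)/2$. For $r',s'\in\Omega_3$ put $r=\diag(r',I)$ and $s=\diag(s',0)$. Write the first three columns of $v$ as
\[
v_1=\begin{pmatrix}v'(I-w^Tw)^{1/2}\\w\end{pmatrix},\qquad v'\in\R^{3\times3},\quad w\in\R^{(q-3)\times3},
\]
and the remaining columns as $(I-v_1v_1^T)^{1/2}v_2$. For large $\mu$, the density \eqref{beta} factorizes in these variables. The matrices $v'$ and $w$ are independent, $v'$ has the rank three density $\beta_{\mu'}$, and $w$ has a density $b_\mu(w)$ proportional to $\det(I-w^Tw)^{\mu'-2}$ on $\{w^Tw<I\}$.

The matrix $rvs+sv^Tr$ is determined by its upper left $3\times3$ block and its lower left block $ws'$. Since $\beta_{\mu'}$ is invariant under right multiplication by orthogonal matrices, we get
\begin{equation}\label{disint}
\sigma^\mu_{r,s}=\int\big(\sigma^{\mu'}_{r',s_w}\otimes\delta_{ws'}\big)\,b_\mu(w)\ud w,
\qquad s_w=\big(s'(I-w^Tw)s'\big)^{1/2}.
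\end{equation}
The normalizing constant of $b_\mu$ is a constant multiple of $\gamma_3(\mu)/\gamma_3(\mu')$. So by Theorem~\ref{th:bounded} both sides of \eqref{disint} are holomorphic for $\Re\mu>q/2$, and the identity holds there.

Take $\mu$ as in Theorem~\ref{th:negative}, so that $3/2<\mu'<5/3$ and $b_\mu>0$. Choose $r',s'\in\Omega_3$ and a continuous $f\ge0$ with $\sigma^{\mu'}_{r',s'}(f)<0$. By continuity, $\sigma^{\mu'}_{r',s_w}(f)<0$ for $w$ near $0$. Let $g\ge0$ be a continuous function of the lower left block, with small support and $g(0)>0$. Then \eqref{disint} gives $\sigma^\mu_{r,s}(f\otimes g)<0$. So $m^\mu_{r,s}$ is not positive.

Finally, a hypergroup with characters $\varphi^\mu_x$ would provide compactly supported probability measures satisfying \eqref{PF}. By uniqueness they would equal the $m^\mu_{r,s}$, which is impossible. \qed

\end{document}
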